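\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\per}{\mathsf{per}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\topb}{\mathsf{top}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\Output}{\mathsf{output}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}

\title{String 2-Covers in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two strings form a $2$-cover of a string $S$ if their occurrences together contain every index of $S$.
For a string of length $n$, Boneh, Golan and Shur [ESA 2024] report all $2$-covers of total length at most $m$ in $O(n\log^5 n+\Output\cdot\log^3 n)$ time.
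They also find a shortest $2$-cover in $O(n\log^4 n)$ time, and they test a given pair of substrings in $O(\log^3 n)$ time after $O(n\log^5 n)$-time preprocessing.

We give deterministic algorithms with no logarithmic overhead for all three problems.
Reporting takes $O(n+\Output)$ time, a shortest $2$-cover is found in $O(n)$ time, and a pair is tested in $O(1)$ time after $O(n)$-time preprocessing.
If $S$ is a packed string over an alphabet of size $\sigma$, the term $O(n)$ improves to $O(n/\log_\sigma n)$, the time needed to read $S$.
For reporting, this last bound assumes that pairs containing a $1$-cover are represented by the list of $1$-covers.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{cover}, or \emph{$1$-cover}, of a string $S$ is a string whose occurrences contain all indices of $S$.
The notion goes back to Apostolico and Ehrenfeucht~\cite{AE93}.
For a string of length $n$, the shortest cover~\cite{AFI91} and the set of all covers~\cite{MS95} can be computed in $O(n)$ time.
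A string over an alphabet of size $\sigma$ can be packed into $O(n/\log_\sigma n)$ machine words, and Radoszewski and Zuba~\cite{RZ24} compute all covers of a packed string in $O(n/\log_\sigma n)$ time.

In a \emph{$\lambda$-cover}, introduced by Guo, Zhang and Iliopoulos~\cite{GZI07}, the occurrences of $\lambda$ strings are used together.
For unbounded $\lambda$ the problem is NP-hard~\cite{CIMS05}.
Radoszewski and Straszy\'nski~\cite{RS20} studied $2$-covers made of two strings of equal length, and reported all of them in $O(n\log n\log\log n+\Output)$ expected time.

Boneh, Golan and Shur~\cite{BGS24} removed the requirement of equal lengths.
They defined the \emph{length} of a $2$-cover $\{X,Y\}$ as $|X|+|Y|$ and studied three problems.
\begin{itemize}
\item \textsf{All\_2-covers}$(S,m)$ asks for the $2$-covers of $S$ whose length does not exceed $m$.
They solve it in $O(n\log^5 n+\Output\cdot\log^3 n)$ time.
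\item \textsf{Shortest\_2-cover}$(S)$ asks for one $2$-cover of the least length.
They solve it in $O(n\log^4 n)$ time.
\item \textsf{2-cover\_Oracle}$(S)$ asks for a data structure that tests whether two substrings form a $2$-cover.
Their structure is built in $O(n\log^5 n)$ time and answers in $O(\log^3 n)$ time.
\end{itemize}
We are not aware of any later improvement of these bounds.

Call a $2$-cover \emph{proper} if neither of its strings is a $1$-cover.
A $1$-cover forms a $2$-cover with every substring, so the list of $1$-covers describes all $2$-covers that are not proper.
We call this their \emph{implicit} representation; it is also used in~\cite[Section~5]{BGS24}.

\paragraph{Our contribution.}
We obtain optimal bounds for the three problems.
All algorithms are deterministic, run on a word RAM with $\Theta(\log n)$-bit words, and receive $S$ in packed form, where $2\le\sigma\le n^{O(1)}$.

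\begin{theorem}\label{thm:reporting}
\emph{\textsf{All\_2-covers}}$(S,m)$ can be solved in $O(n/\log_\sigma n+\Output)$ time, with each proper $2$-cover listed once and the other $2$-covers represented implicitly.
If the latter must also be listed one by one, the time is $O(n+\Output)$.
\end{theorem}

\begin{theorem}\label{thm:shortest}
\emph{\textsf{Shortest\_2-cover}}$(S)$ can be solved in $O(n/\log_\sigma n)$ time.
\end{theorem}

\begin{theorem}\label{thm:oracle}
\emph{\textsf{2-cover\_Oracle}}$(S)$ can be solved with $O(n/\log_\sigma n)$ preprocessing time and $O(1)$ query time.
\end{theorem}

Since $n/\log_\sigma n=O(n)$, every logarithmic factor in the bounds of~\cite{BGS24} disappears.
The term $n/\log_\sigma n$ is necessary: the pair $\{\mathtt a,\mathtt{aa}\}$ covers $\mathtt a^n$, but no pair of powers of $\mathtt a$ does so after one letter is changed, and hence every input word has to be read.
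For the fully explicit variant of Theorem~\ref{thm:reporting} we claim optimality only when $\sigma=n^{\Omega(1)}$ or the input is not packed.
The hidden constants are large, and we have not tried to reduce them.

\paragraph{Techniques and Ideas.}
We start from the geometric view of~\cite{BGS24}, in which substrings are divided into groups and mapped to points, and each index of $S$ contributes $O(1)$ ranges.
We show that $O(1)$ ranges suffice for a whole \emph{window} whose length is comparable to that of the strings, if sums of two coordinates may also be bounded.
For two strings longer than $n^\eps$ this leaves $O(n^{1-\eps})$ ranges, which is few enough to pay for a data structure with constant query time.
Pairs of short strings are handled all at once, by running two automata over the packed text.

The main difficulty is a very short string paired with a long one.
The region forbidden by one window is then bounded by a staircase with many steps.
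However, the text inside an occurrence of the long string is the same wherever it occurs, so all these staircases are translates of a single staircase.
Each window can therefore still be described by $O(1)$ numbers.
We then list the points that avoid such regions in constant time per point.

Several ingredients come from earlier work.
The distinction between prefix--suffix pairs and pairs containing a border is from~\cite{RS20}.
From~\cite{BGS24} we take the use of an index missed by a border to locate the second string, the coordinates of substrings, the four-case description of occurrences in a run, and the plan of listing a core of the $2$-covers as free points and extending it with oracle queries.
Discarding repeated pieces of a packed text, and treating borders of similar length together, are used for $1$-covers in~\cite{RZ24}.
Running an automaton on several letters at a time is a standard technique~\cite{Fre02}.

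\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and known tools.
Section~\ref{sec:ranges} gives the range description of windows, and Section~\ref{sec:short} treats short strings and borders.
Section~\ref{sec:oracle} proves Theorem~\ref{thm:oracle}, and Section~\ref{sec:report} proves Theorems~\ref{thm:shortest} and~\ref{thm:reporting}.
The appendices contain the deferred proofs.

\section{Preliminaries}\label{sec:prelim}

The statements of this section that are not cited are standard; their proofs are in Appendix~\ref{app:proofs}.

We write $[a..b]$ and $(a..b]$ for intervals of integers, and $[n]=[1..n]$.
The notation $\Ot$ hides factors polylogarithmic in $n$.
Thus $\Ot(n^{1-\delta})\subseteq O(n/\log_\sigma n)$ for every constant $\delta>0$.
We assume that $n$ is larger than a suitable constant.
An algorithm lists a set \emph{with overhead $T$} if, for every $k$, within $O(T+k)$ time it has either output $k$ elements or finished.

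A \emph{fragment} $S[a..b]$ is a substring together with its location.
Substrings are passed to and returned by algorithms as fragments.
A \emph{border} is a nonempty string that is both a prefix and a suffix of $S$; this includes $S$ itself.
The \emph{scale} of a nonempty string $Z$ is the power of two $L$ with $L\le|Z|<2L$.

\paragraph{Covers.}
A string $Z$ \emph{covers} an index if some occurrence of $Z$ in $S$ contains it, and \emph{misses} the index otherwise.
When these words are applied to a fragment, they refer to all occurrences of its string.
Indices above $n$ are always missed.
For $i\ge0$, let $\nxt_Z(i)$ be the least index greater than $i$ that $Z$ misses.
This function is nondecreasing.
A \emph{$2$-cover} is an unordered pair of nonempty substrings, not necessarily distinct, such that no index in $[n]$ is missed by both.

\paragraph{Periods and runs.}
Let $\rho=\per(Z)$ be the least period of $Z$.
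The string $Z$ is \emph{($\rho$-)periodic} if $|Z|\ge2\rho$, \emph{highly periodic} if $|Z|\ge3\rho$, and \emph{aperiodic} if $|Z|<2\rho$.
A $\rho$-periodic fragment extends to a unique maximal fragment with period $\rho$, called its \emph{run}.
For a $\rho$-periodic $Z$, let $Z^+$ be the string of length $|Z|+\rho$ that has period $\rho$ and prefix $Z$.
It need not occur in $S$.

\begin{lemma}\label{lem:periodic}
Let $Z$ be $\rho$-periodic.
\begin{enumerate}
\item Every substring of $Z$ of length at least $2\rho$ is $\rho$-periodic.
The distance between two occurrences in $Z$ of a string of length $\rho$ is a multiple of $\rho$.
\item If appending or prepending a letter to $Z$ destroys the period $\rho$, the result is aperiodic.
\item $Z^+$ is highly periodic, and $Z$ covers every index that $Z^+$ covers.
\end{enumerate}
Moreover, every highly periodic $Y$ equals $Z^+$ for exactly one periodic $Z$, which we denote by $Y^-$.
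\end{lemma}

\begin{lemma}\label{lem:borders}
Let $B_1,\dots,B_k$ be the borders of one scale, in order of increasing length.
Then $B_j$ covers every index that $B_{j+1}$ covers.
If $k\ge3$, all these borders are periodic and $B_{j+1}=B_j^+$ for all $j<k$.
\end{lemma}

\subsection{Range Data Structures}

A \emph{box} is a product of intervals.

\begin{lemma}[Stabbing]\label{lem:stab}
Let $d$ and $\eta>0$ be constants.
A set of $N$ weighted boxes in $[0..O(n)]^d$ can be preprocessed in $O((N+1)n^\eta)$ time so that, given a point, one can find in $O(1)$ time the largest weight of a box containing it, or learn that no box does.
\end{lemma}

\begin{lemma}[Range extrema~\cite{BF00}]\label{lem:rmq}
After linear-time preprocessing of an array, a position of the minimum or of the maximum in any range can be found in $O(1)$ time.
\end{lemma}

By recursing on both sides of the maximum, one lists with overhead $O(1)$ the entries of a range that reach a given threshold.

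\subsection{String Data Structures}

\begin{lemma}[Internal queries~\cite{KK19,KRRW24}]\label{lem:internal}
After deterministic $O(n/\log_\sigma n)$-time preprocessing of $S$, each of the following can be computed in $O(1)$ time:
\begin{itemize}
\item the length $\LCP(i,j)$ of the longest common prefix of $S[i..n]$ and $S[j..n]$, and the length $\LCP^R(i,j)$ of the longest common suffix of $S[1..i]$ and $S[1..j]$;
\item for fragments $X,Y$ with $|Y|<2|X|$, the occurrences of $X$ in $Y$, which form an arithmetic progression;
\item whether a fragment is periodic and, if so, its least period and its run;
\item the lengths of the borders of a given scale, which form an arithmetic progression.
\end{itemize}
\end{lemma}

We assume from now on that this preprocessing has been done.

\begin{lemma}\label{lem:local}
Given a substring $Z$, each of the following takes $O(1)$ time.
\begin{enumerate}
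\item Find the indices covered by $Z$ in a given interval of length $O(|Z|)$, as $O(1)$ intervals.
\item Find the leftmost occurrence of $Z$ containing a given index, if there is one.
\item For periodic $Z$ and a given index $f$, either find some occurrence of $Z^+$ or conclude that $Z^+$ misses $f$.
\end{enumerate}
\end{lemma}

\section{Range Characterization of Covering a Window}\label{sec:ranges}

In this section we partition the fragments of $S$ into groups and describe, by few ranges, the pairs that fail to cover $S$.
Lemma~\ref{lem:two} treats a pair of groups, and Lemma~\ref{lem:fixed} treats one group and one fixed string.
Both rest on the description of a single window in Lemma~\ref{lem:gaps}.

\paragraph{Groups.}
Fix a scale $L$ and let $h=\lceil L/2\rceil$.
A \emph{block} is a fragment $S[jh+1..(j+1)h]$.
Every fragment of scale $L$ contains a block, and we call the leftmost one its \emph{base}.
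The fragments of scale $L$ with a given base $B$ are divided into at most three \emph{groups}.

If $B$ is aperiodic, they form one group, whose \emph{anchor} is $B$.
Otherwise, let $\rho=\per(B)$ and let $R$ be the run of $B$.
\begin{itemize}
\item The fragments that end after $R$ form a group.
Its anchor consists of the last $h$ letters of $R$ and the letter following $R$.
\item Among the rest, those that start before $R$ form a group.
Its anchor consists of the letter preceding $R$ and the first $h$ letters of $R$.
\item The fragments inside $R$ form a \emph{periodic} group.
They are highly periodic, as $L=2h\ge4\rho$.
\end{itemize}
A group with an anchor is \emph{anchored}.
The anchor is contained in every fragment of the group, and it is aperiodic by Lemma~\ref{lem:periodic}.

\paragraph{Points.}
The \emph{origin} $o$ of a group is the index just before its anchor, or just before its base if the group is periodic.
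A fragment $Y=S[a..b]$ of the group has a \emph{point} $(\ell,r,q)\in[0..2L]^3$.
In an anchored group,
\[
\ell=o+1-a,\qquad r=b-o,\qquad q=0,
\]
so that $|Y|=\ell+r$.
In a periodic group,
\[
\ell=(o+1-a)\bmod\rho,\qquad r=(b-o)\bmod\rho,\qquad q=(|Y|-\ell-r)/\rho .
\]
In the latter case let $w=S[o+1..o+\rho]$.
Then $Y$ consists of the last $\ell$ letters of $w$, followed by $q\ge2$ copies of $w$, followed by the first $r$ letters of $w$.
The group and the point of a fragment are computed in $O(1)$ time by Lemma~\ref{lem:internal}.

\begin{observation}\label{obs:groups}
Let $G$ be a group of scale $L$.
\begin{enumerate}
\item There are intervals $I,J$ with $|I|\le h$ such that $G=\{S[a..b] : a\in I,\ b\in J,\ L\le b-a+1<2L\}$.
\item Fragments of $G$ that start at $1$ share the coordinate $\ell$, and those that end at $n$ share the coordinate $r$.
\item If $G$ is anchored, every string appears in $G$ at most twice, and at most four of these strings are borders.
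\end{enumerate}
\end{observation}
\begin{proof}
The first two items follow from the definitions.
A string of an anchored group contains the anchor, so its least period exceeds $h/2\ge L/4$.
Hence at most two of its occurrences start in $I$.
The difference between the lengths of two borders is a period of the longer one, so it exceeds $L/4$ for borders in $G$.
\end{proof}

\subsection{One Window}

\begin{lemma}\label{lem:gaps}
Let $G$ be a group with scale $L$ and origin $o$, and let $W\subseteq[n]$ be an interval of length at most $L$.
In $O(1)$ time one can compute $O(1)$ triples $(Q,v,u)$, called \emph{gaps}, where $Q\subseteq[0..2L]^3$ is a nonempty box, $v\in\mathbb Z\cup\{-\infty\}$ and $u\in\mathbb Z\cup\{\infty\}$, with the following properties.
\begin{enumerate}
\item A fragment of $G$ with point $(\ell,r,q)$ misses $i\in W$ if and only if some gap satisfies $(\ell,r,q)\in Q$ and $v+r<i\le u-\ell$.
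\item If $v$ is finite, then $S[v+1..v+r]=S[o+1..o+r]$ for all $(\ell,r,q)\in Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first describe the covered indices.
We build $O(1)$ \emph{pieces} $(P,u,v)$, where $P$ is a box, such that $Y\in G$ covers $i\in W$ exactly when some piece satisfies
\begin{equation}\label{eq:piece}
(\ell,r,q)\in P\quad\text{and}\quad u-\ell<i\le v+r .
\end{equation}
Each piece will have property~2, with $P$ in place of $Q$.
Let $W'$ be $W$ extended by $2L$ on both sides and clipped to $[n]$.
Every occurrence of $Y$ that meets $W$ lies in $W'$.

\emph{The anchored case.}
Occurrences of the anchor are more than $L/4$ apart, so $W'$ contains $O(1)$ of them, and Lemma~\ref{lem:internal} finds them.
For an occurrence starting at $p+1$, we have $Y=S[p-\ell+1..p+r]$ if and only if $\ell\le\LCP^R(o,p)$ and $r\le\LCP(o+1,p+1)$.
Let $P\subseteq[0..2L]^3$ be given by these two inequalities, and create the piece $(P,p,p)$.
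Property~2 follows from the second inequality.

\emph{The periodic case.}
An occurrence of $Y$ in $W'$ contains an occurrence of the base $B$ and lies in the run of that occurrence.
Choose $O(1)$ fragments of length at most $3h/2$ such that every length-$h$ fragment of $W'$ lies in one of them.
Two occurrences of $B$ in the same chosen fragment overlap by at least $h/2\ge\rho$, so they have the same run.
Hence only $O(1)$ runs matter, and we find them in $O(1)$ time.

Such a run consists of the last $\ell'<\rho$ letters of $w$, then $q'\ge2$ copies of $w$ occupying an interval $(u_0..v_0]$, and then the first $r'<\rho$ letters of $w$.
These parameters are determined by the occurrence of $B$, which starts with $w$.
By Lemma~\ref{lem:periodic}, the run contains no other occurrences of $w$.
An occurrence of $Y$ in the run therefore uses $q$ consecutive copies.
It can use the first copy only if $\ell\le\ell'$, it can use the last copy only if $r\le r'$, and there is no other restriction.

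Let $\alpha,\beta\in\{0,1\}$ indicate whether $\ell>\ell'$ and whether $r>r'$, respectively.
Then $Y$ occurs in the run if and only if $q\le q'-\alpha-\beta$.
Its occurrences there are spaced by $\rho<|Y|$, so their union is
\[
(u_0+\alpha\rho-\ell\;..\;v_0-\beta\rho+r].
\]
For each of the four values of $(\alpha,\beta)$, the conditions on $\ell,r\in[0..\rho-1]$ and $q\in[0..2L]$ define a box $P$.
We create the piece $(P,u_0+\alpha\rho,v_0-\beta\rho)$.
The index $v_0-\beta\rho$ is followed by the first $r'$ letters of $w$ if $\beta=0$, and by all of $w$ if $\beta=1$.
This gives property~2.

\emph{From pieces to gaps.}
Cut $[0..2L]^3$ along the faces of all boxes $P$.
This yields $O(1)$ boxes $Q$, each of which lies inside or is disjoint from every $P$.
Suppose that the point of $Y$ is in $Q$.
By~\eqref{eq:piece}, $Y$ misses $i$ exactly when every piece with $P\supseteq Q$ satisfies $v+r<i$ or $i\le u-\ell$.
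For every division of these pieces into a left and a right class, create a gap with box $Q$, the largest $v$ of the left class, and the smallest $u$ of the right class.
Empty classes give $-\infty$ and $\infty$, respectively.
Property~1 holds by construction, and property~2 is inherited because $Q\subseteq P$.
\end{proof}

\subsection{Two Groups}

The \emph{joint point} of two fragments with points $(\ell,r,q)$ and $(\ell',r',q')$ has ten coordinates: these six numbers and the sums $\ell+r$, $\ell+r'$, $\ell'+r$ and $\ell'+r'$.

\begin{lemma}\label{lem:two}
Let $G,G'$ be groups of scales $K\le L$.
In $O(n/K)$ time one can compute $O(n/K)$ boxes such that $X\in G$ and $Y\in G'$ form a $2$-cover if and only if their joint point lies in none of the boxes.
The boxes bound the four sums only from above.
\end{lemma}
\begin{proof}
Split $[n]$ into $O(n/K)$ windows of length at most $K$, and apply Lemma~\ref{lem:gaps} to both groups in each window $(s..e]$.
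Some index of the window is missed by both fragments exactly when there are gaps $(Q,v,u)$ of $G$ and $(Q',v',u')$ of $G'$ whose boxes contain the respective points and
\[
\max\{s,\ v+r,\ v'+r'\}<\min\{e,\ u-\ell,\ u'-\ell'\}.
\]
This is a conjunction of nine inequalities.
Each is either independent of the points or an upper bound on one coordinate of the joint point.
So each pair of gaps gives at most one box.
\end{proof}

\subsection{One Group and a Fixed String}

Lemma~\ref{lem:two} gives too many boxes when $K$ is small.
In the next lemma, the number of ranges does not depend on the length of the fixed string.

\begin{lemma}\label{lem:fixed}
Let $Z$ be a substring, let $G$ be a group with scale $L$ and origin $o$, and let
\[
g(r)=\nxt_Z(o+r)-o .
\]
There are $O(n/L)$ conditions, each given by a box $Q$ and an integer $c$ and having one of the forms
\begin{align*}
&(\ell,r,q)\in Q\ \text{ and }\ \ell+r\le c &&\text{(kind 0)},\\
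&(\ell,r,q)\in Q\ \text{ and }\ \ell+g(r)\le c &&\text{(kind 1)},
\end{align*}
such that $Y\in G$ forms a $2$-cover with $Z$ if and only if its point satisfies none of them.
If $\ell$ or $r$ is fixed to a given value, each condition reduces to membership in a box.
The conditions, or these boxes, are computed in $\Ot(n/L)$ time and $\Ot(n/L)$ evaluations of $\nxt_Z$.
\end{lemma}
\begin{proof}
Split $[n]$ into $O(n/L)$ windows of length at most $L$.
Fix a window $W$ and one of its gaps $(Q,v,u)$.
It suffices to express, for points in $Q$, the statement
\begin{equation}\label{eq:bad}
Z\text{ misses some }i\in W\text{ with }v+r<i\le u-\ell
\end{equation}
as a disjunction of $O(1)$ conditions.
Bounds on a single coordinate are absorbed into the box, and a box alone is a condition of kind~0 with $c=4L$.

If $v=-\infty$, only the first index $i_1\in W$ missed by $Z$ matters.
The statement is $\ell\le u-i_1$, and it is false if there is no such index.

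Now let $v$ be finite, let $z=|Z|$, and let $r^*$ be the largest value of $r$ in $Q$.
Split the indices of $W$ greater than $v$ into four possibly empty intervals:
\begin{align*}
W_1&=W\cap(v\,..\,v+\min\{z-1,r^*\}], & W_2&=W\cap[v+z\,..\,v+r^*-z+1],\\
W_3&=W\cap[v+\max\{z,r^*-z+2\}\,..\,v+r^*], & W_4&=W\cap(v+r^*..\,n].
\end{align*}
We treat~\eqref{eq:bad} separately with each of them in place of $W$.

The intervals $W_1$ and $W_3$ are shorter than $z$.
No occurrence of $Z$ fits between two indices of such an interval, so its missed indices form an interval $[i_1..i_2]$, which Lemma~\ref{lem:local} finds.
If this interval is nonempty, the statement is $\max\{i_1-1,v+r\}<\min\{i_2,u-\ell\}$, a condition of kind~0.

In $W_4$ the inequality $v+r<i$ always holds, so again only the first missed index matters.

Let $W_2=[a..b]$ be nonempty.
For $r<a-v$, once more only the first missed index matters.
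Consider $r\ge a-v$.
Whether $Z$ covers $i\in W_2$ is determined by $S[i-z+1..i+z-1]$, and this fragment lies inside $S[v+1..v+r^*]$.
By property~2 of gaps, the latter fragment matches $S[o+1..o+r^*]$.
Hence $Z$ misses $i\in W_2$ if and only if it misses $i-v+o$.
It follows that, for every $j\le b$, the string $Z$ misses an index of $(v+r..j]$ if and only if $v+g(r)\le j$.
(For $j\le v+r$ both statements are false, as $g(r)>r$.)
Taking $j=\min\{b,u-\ell\}$ turns~\eqref{eq:bad} into
\[
g(r)\le b-v\quad\text{and}\quad \ell+g(r)\le u-v .
\]
Since $g$ is nondecreasing, the first inequality is an upper bound on $r$, found by binary search.
Thus we get a condition of kind~1, or just a box if $u=\infty$.

Finally, if $r$ is fixed, the inequality of a condition is an upper bound on $\ell$.
If $\ell$ is fixed, it is an upper bound on $r$, found by binary search.
\end{proof}

\section{Short Strings and Borders}\label{sec:short}

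Short strings have too many windows to be processed one at a time.
Instead, we classify the pieces of $S$ once for a whole dictionary of short strings.

Let $\gamma\in(0,1/20]$ be a constant, and let $\cT$ be a set of $O(\log n)$ fragments of length $O(n^\gamma)$.
Let $\cD$ be the set of all their substrings, including the empty one, so that $|\cD|=\Ot(n^{2\gamma})$.
Split $S$ into \emph{cells} of length $\tau=\max\{1,\lfloor\gamma\log_\sigma n\rfloor\}=\Theta(\log_\sigma n)$; the last cell may be shorter.

\begin{lemma}\label{lem:labels}
In $O(n/\log_\sigma n)$ time one can give each cell a \emph{label} from a range of size $\Ot(n^{5\gamma})$ so that every $Z\in\cD$ covers the same offsets in any two cells with the same label.
\end{lemma}
\begin{proof}
If $\sigma\le n^\gamma$, the content of a cell has at most $n^\gamma$ possible values and is read in $O(1)$ time.
Otherwise $\tau=1$ and we can afford $O(n)$ time.
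In that case we use radix sort to rank the letters appearing in $\cT$, and we replace all other letters by one new letter.
This preserves the occurrences of strings from $\cD$ and leaves $\Ot(n^\gamma)$ possible contents.

For a cell $C=S[a..b]$, let $P$ be the longest suffix of $S[1..a-1]$ in $\cD$, and let $P'$ be the longest prefix of $S[b+1..n]$ in $\cD$.
The label of the cell is $(P,C,P')$, except that the last cell has a label of its own.
Since $\cD$ is closed under substrings, an occurrence of $Z\in\cD$ that meets the cell lies within the fragment $PCP'$ around it.
So the label determines the covered offsets.

By the same closure, the value of $P$ for the next cell is the longest suffix of $PC$ in $\cD$.
We tabulate this transition for all $\Ot(n^{3\gamma})$ pairs $(P,C)$, searching for every suffix in $\cT$, in $\Ot(n^{5\gamma})$ total time.
One pass from left to right then finds $P$ for all cells in $O(1)$ time each.
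A symmetric pass finds $P'$.
\end{proof}

\begin{lemma}\label{lem:short}
After $O(n/\log_\sigma n)$-time preprocessing, the following holds for fragments located inside members of $\cT$.
\begin{enumerate}
\item One can test in $O(1)$ time whether two such fragments form a $2$-cover.
\item For such a fragment $Z$, one can evaluate $\nxt_Z$ in $\Ot(n^{8\gamma})$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Keep one representative cell for each label that appears.
A pair is a $2$-cover exactly when it covers all representatives.
We check this index by index with Lemma~\ref{lem:local}, for all $\Ot(n^{4\gamma})$ pairs, and store the answers.
This takes $\Ot(n^{9\gamma})$ time.

For the second item, split $S$ into \emph{sectors} of $\lceil n^{8\gamma}\rceil$ consecutive cells.
One pass over the cells selects, in each sector, one representative of each label that appears there.
For every $Z$ and every sector, we use the representatives to test whether $Z$ covers the sector.
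This takes $\Ot(n^{2\gamma}\cdot n^{1-8\gamma}\cdot n^{5\gamma})=\Ot(n^{1-\gamma})$ time.
For every $Z$ and every sector, we store the next sector that $Z$ does not cover completely.
A query then inspects at most two sectors, index by index.
\end{proof}

For borders we need faster queries, and we need them for all lengths.
The next lemma is derived from Lemma~\ref{lem:labels} in Appendix~\ref{app:borders}.

\begin{lemma}[Border Data Structure]\label{lem:borderds}
After $O(n/\log_\sigma n)$-time preprocessing, the following holds.
\begin{enumerate}
\item Given a border $Z$ and an interval $I$, one can test in $O(1)$ time whether $Z$ covers all of $I$.
\item Let $\cB$ contain $O(1)$ borders of each scale.
After $O(n/\log_\sigma n)$ further time, given $Z\in\cB$, an interval $I$ and $\theta\ge1$, one can list with overhead $\Ot(1)$ all $j\in I$ such that $Z$ covers $[j..j+\theta-1]$.
\end{enumerate}
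\end{lemma}

We record three consequences of the first item.
Every $1$-cover is a border, so we can test in $O(1)$ time whether a substring is a $1$-cover.
By Lemma~\ref{lem:borders}, the $1$-covers of a scale are an initial segment of its borders, so binary search gives all $1$-covers as $O(\log n)$ arithmetic progressions of lengths, as in~\cite{RZ24}.
For a border $Z$, binary search also evaluates $\nxt_Z$ in $O(\log n)$ time, and the function $g$ of Lemma~\ref{lem:fixed} can be compared with an integer in $O(1)$ time, because
\begin{equation}\label{eq:g}
g(r)>c\iff Z\text{ covers all of }(o+r\,..\,o+c].
\end{equation}

\section{A Constant-Time 2-Cover Oracle}\label{sec:oracle}

This section proves Theorem~\ref{thm:oracle}.
From now on, $\eps=1/400$.

\paragraph{Pivots.}
For each scale $K$ that has a border which is not a $1$-cover, take the shortest such border and let $f_K$ be the first index it misses.
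The \emph{pivots} are $1$, $n$ and the indices $f_K$.
They are computed in $\Ot(1)$ time.
For a substring $X$ that is not a $1$-cover, define
\[
f(X)=\begin{cases}
1&\text{if $X$ is not a prefix of $S$},\\
n&\text{if $X$ is a prefix but not a suffix of $S$},\\
f_K&\text{if $X$ is a border of scale $K$}.
\end{cases}
\]
Then $X$ misses $f(X)$; in the last case this follows from Lemma~\ref{lem:borders}.
Hence every string that forms a $2$-cover with $X$ covers the pivot $f(X)$.

A group of scale $L$ is \emph{near} $f$ if its base meets $[f-2L..f+2L]$.
There are $O(1)$ such groups for each scale.
They include every fragment of that scale containing $f$, and all their fragments lie within distance $4L$ of $f$.
A group is \emph{relevant} if it is near a pivot.
There are $O(\log^2 n)$ relevant groups, and each is addressed in $O(1)$ time by the number of the pivot, the scale, and a tag of constant size.

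\paragraph{Building the oracle.}
We apply Lemma~\ref{lem:short} with $\gamma=20\eps$ and with $\gamma=\eps$.
Each time, $\cT$ consists of the neighborhoods of radius $4n^\gamma$ of the pivots.
We then process every pair of relevant groups $G,G'$, with scales $K\le L$, according to the first of the following cases that applies.

\emph{Case 1: $L\le n^{20\eps}$.}
The table of Lemma~\ref{lem:short} for $\gamma=20\eps$ already contains all answers.

\emph{Case 2: $K>n^\eps$.}
We store the $O(n^{1-\eps})$ boxes of Lemma~\ref{lem:two} using Lemma~\ref{lem:stab} with $\eta=\eps/2$.
This takes $O(n^{1-\eps/2})$ time.

\emph{Case 3: $K\le n^\eps$ and $L>n^{20\eps}$.}
For each of the $O(n^{2\eps})$ fragments $Z\in G$, we apply Lemma~\ref{lem:fixed} to $Z$ and $G'$, evaluating $\nxt_Z$ by Lemma~\ref{lem:short} with $\gamma=\eps$.
We build four structures of Lemma~\ref{lem:stab}, again with $\eta=\eps/2$.
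Two of them hold the boxes of the conditions of kinds~0 and~1, weighted by $c$.
The third holds the boxes obtained by fixing $\ell$ to the value shared by the fragments of $G'$ that start at $1$, if there are any.
The fourth does the same for $r$ and the fragments that end at $n$.
The time for all $Z$ is $\Ot(n^{2\eps}\cdot n^{1-20\eps}\cdot n^{8\eps})=\Ot(n^{1-10\eps})$.

There are $O(\log^4 n)$ pairs of groups, so the whole construction takes $O(n/\log_\sigma n)$ time.

\paragraph{Querying the oracle.}
Given $X$ and $Y$, we answer yes if one of them is a $1$-cover.
Otherwise we use Lemma~\ref{lem:local} to replace $X$ by an occurrence containing $f(Y)$, and $Y$ by an occurrence containing $f(X)$.
If one of these occurrences does not exist, we answer no.
Now both fragments belong to relevant groups.
Assume that the scale of $X$ is at most that of $Y$.

In Case~1 we read the table, and in Case~2 we query with the joint point.
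In Case~3 we use the structures built for $Z=X$.
If $X$ is not a border, then $f(X)\in\{1,n\}$.
So the fragment $Y$ starts at $1$ or ends at $n$, and the third or the fourth structure gives the answer.

If $X$ is a border, let $(\ell,r,q)$ be the point of $Y$.
Let $c_0$ and $c_1$ be the largest weights of boxes of kinds~0 and~1 that contain it, with $-\infty$ if there is no such box.
By Lemma~\ref{lem:fixed}, the answer is yes exactly when $\ell+r>c_0$ and $\ell+g(r)>c_1$.
The last inequality is tested by~\eqref{eq:g}.
Every step takes $O(1)$ time, which completes the proof of Theorem~\ref{thm:oracle}.

\section{Reporting 2-Covers}\label{sec:report}

We first list the proper $2$-covers that cannot be shortened by removing a period while staying proper.
This is enough for Theorem~\ref{thm:shortest}.
The remaining proper $2$-covers are then reached by oracle queries.

Call a substring $Y$ \emph{reduced} if it is not a $1$-cover and, in addition, either $Y$ is not highly periodic or $Y^-$ is a $1$-cover.
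This property can be tested in $O(1)$ time.
A $2$-cover is \emph{reduced} if both of its strings are.
A highly periodic reduced string is \emph{exceptional}.

\begin{lemma}\label{lem:exceptional}
Each scale has $O(1)$ exceptional strings and $O(1)$ reduced borders.
All reduced borders, and all exceptional strings that cover a pivot, can be found in $\Ot(1)$ time.
\end{lemma}
\begin{proof}
Let $Y$ be exceptional.
If two $1$-covers longer than $Y^-$ had the same scale as $Y^-$, then by Lemma~\ref{lem:borders} the next border after $Y^-$ would be both $Y$ and a $1$-cover, which is impossible.
So $Y^-$ is one of the two longest $1$-covers of its scale.
As $|Y^-|<|Y|<2|Y^-|$, each scale has $O(1)$ exceptional strings.
To find those that cover a pivot, apply item~3 of Lemma~\ref{lem:local} to every pivot and every periodic string among these $O(\log n)$ covers, test the results, and discard repetitions.

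By Lemma~\ref{lem:borders}, a border that is not highly periodic is one of the two shortest borders of its scale.
All other reduced borders are exceptional and cover the pivot $1$.
\end{proof}

We also need a geometric lemma, proved in Appendix~\ref{app:free}.
Consider a grid $I_x\times I_y$, where $I_x,I_y\subseteq[0..O(n)]$ are intervals, and a nondecreasing integer function $g$ on $I_y$.
A \emph{trapezoid} is the set of points $(x,y)$ of a rectangle that satisfy $x+y\le c$ (kind~0) or $x+g(y)\le c$ (kind~1), for some threshold $c$.
A grid point is \emph{free} if it lies in none of the given trapezoids.

\begin{lemma}[Free Points]\label{lem:free}
Suppose that $g(y)$ can be compared with an integer in $O(1)$ time, and that the values $y$ in a given interval with $g(y)-y>\theta$ can be listed with overhead $\Ot(1)$ for any given $\theta$.
Given $N$ trapezoids, where $1\le N=O(n)$, and an integer $M$, the free points with $x+y\le M$ can be listed with overhead $\Ot(N\cdot|I_x|^{2/3})$.
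\end{lemma}

We apply item~2 of Lemma~\ref{lem:borderds} with $\cB$ equal to the set of reduced borders.
If $Z\in\cB$, then the function $g$ of Lemma~\ref{lem:fixed} satisfies both assumptions.
Indeed, by~\eqref{eq:g}, the inequality $g(y)-y>\theta$ says that $Z$ covers $(o+y\,..\,o+y+\theta]$, and it always holds for $\theta\le0$.

\begin{lemma}\label{lem:candidates}
There is a set of pairs of fragments, called \emph{candidates}, with the following properties.
\begin{enumerate}
\item Every candidate is a $2$-cover, and every reduced $2$-cover is represented by a candidate.
\item Each $2$-cover is represented by $O(1)$ candidates, and only $\Ot(1)$ candidates are not proper.
\item After $O(n/\log_\sigma n)$-time preprocessing, for any $m$ the candidates of length at most $m$ can be listed with overhead $\Ot(n^{1-\eps/3})$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define candidates of two types and show how to list each type.

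\emph{Border--substring candidates.}
These are the $2$-covers $(X,Y)$ in which $X$ is a reduced border and $Y$ is either
\begin{itemize}
\item a fragment of an anchored group near $f(X)$, or
\item the leftmost occurrence containing $f(X)$ of an exceptional string, if this occurrence belongs to a periodic group.
\end{itemize}
By Lemma~\ref{lem:exceptional}, there are $\Ot(1)$ possible pairs of the second form, and we test them with the oracle.
For the first form, fix $X$ and a group $G$ of scale $L$; there are $O(\log^2 n)$ choices.
If $L\le n^{20\eps}$, we test all $O(n^{40\eps})$ fragments of $G$ with the oracle.

Otherwise we apply Lemma~\ref{lem:fixed} with $Z=X$, in $\Ot(n/L)$ time.
Since $q=0$, the conditions are trapezoids in the plane $(x,y)=(\ell,r)$.
By Observation~\ref{obs:groups}, the fragments of $G$ correspond to the points of a rectangle in $[0..2L]^2$ that satisfy $L\le\ell+r<2L$.
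We take this rectangle as the grid, add the trapezoid $\ell+r\le L-1$, and set $M=\min\{m-|X|,\,2L-1\}$.
Lemma~\ref{lem:free} lists the required fragments with overhead $\Ot(n/L^{1/3})$.

\emph{Prefix--suffix candidates.}
A \emph{prefix line} is a maximal set of fragments $S[1..b]$, with consecutive values of $b$, that belong to one anchored group and are not borders.
In addition, a fragment $S[1..b]$ forms a line by itself if it is exceptional, is not a border, and belongs to a periodic group.
\emph{Suffix lines} are defined symmetrically.
By Observation~\ref{obs:groups} and Lemma~\ref{lem:exceptional}, there are $O(\log n)$ lines.
They are found in $\Ot(1)$ time using the progressions of border lengths.
Along a line only one coordinate varies, namely $r$ for prefixes and $\ell$ for suffixes, and the length equals this coordinate plus a constant.

The candidates are the $2$-covers made of a member of a prefix line and a member of a suffix line.
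Fix two such lines, let $K\le L$ be their scales in sorted order, and follow the cases of Section~\ref{sec:oracle}.
\begin{itemize}
\item In Case~1, we test all $O(n^{40\eps})$ pairs with the oracle.
\item In Case~2, we substitute the constant coordinates into the boxes of Lemma~\ref{lem:two}.
Sums are bounded only from above, so we get $O(n/K)$ trapezoids of kind~0.
We apply Lemma~\ref{lem:free} with $g(y)=y$, taking as $x$ the coordinate of the line of scale $K$.
The overhead is $\Ot(n/K^{1/3})\subseteq\Ot(n^{1-\eps/3})$.
\item In Case~3, we apply Lemma~\ref{lem:fixed} to each member $Z$ of the line of scale $K$ and the group of the other line.
The conditions become $O(n/L)$ intervals on that line.
We sort them and list the remaining members by increasing length, up to $m-|Z|$.
As in Section~\ref{sec:oracle}, the total overhead is $\Ot(n^{1-10\eps})$.
\end{itemize}
This proves property~3.

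\emph{Properties 1 and 2.}
Let $\{X,Y\}$ be a reduced $2$-cover.
Note that a reduced string with an occurrence in a periodic group is exceptional.
If $X$ is a border, then $Y$ covers $f(X)$, and its leftmost occurrence containing $f(X)$ gives a border--substring candidate.
The case where $Y$ is a border is symmetric.
If neither string is a border, then the string covering $1$ is a prefix but not a suffix, so the other one is a suffix.
Both lie on lines and give a prefix--suffix candidate.

For a fixed border $X$, a string appears $O(1)$ times in the anchored groups near $f(X)$, by Observation~\ref{obs:groups}.
Prefix lines are disjoint, and so are suffix lines.
Hence each $2$-cover is represented $O(1)$ times.
A candidate can contain a $1$-cover only as the fragment $Y$ of the first form above, and an anchored group has $O(1)$ fragments that are borders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shortest}]
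A shortest $2$-cover among those that are not proper consists of the shortest $1$-cover and a single letter.
If $\{X,Y\}$ is proper and $Y$ is not reduced, then $\{X,Y^-\}$ is a shorter proper $2$-cover, by Lemma~\ref{lem:periodic}.
So a shortest proper $2$-cover, if one exists, is reduced and is represented by a candidate.

We find a shortest candidate by binary search on $m\le2n$, stopping each run of Lemma~\ref{lem:candidates} at its first output.
After the preprocessing, this takes $\Ot(n^{1-\eps/3})$ time.
We return the shorter of the pairs found.
\end{proof}

\subsection{All 2-Covers up to a Given Length}

\begin{proof}[Proof of Theorem~\ref{thm:reporting}]
The list of $1$-covers was obtained in Section~\ref{sec:short}.
Let $\mathcal P$ be the set of ordered pairs of strings $(X,Y)$ that form a proper $2$-cover of length at most $m$.
The strings of a proper $2$-cover are distinct, so each such cover appears in $\mathcal P$ exactly twice.
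We visit every element of $\mathcal P$ once, and we output it when $X$ is lexicographically smaller than $Y$.
This comparison takes one $\LCP$ query.

\emph{A forest on $\mathcal P$.}
The roots are the reduced pairs.
The parent of any other pair $(X,Y)$ is $(X,Y^-)$ if $Y$ is not reduced, and $(X^-,Y)$ otherwise.
By Lemma~\ref{lem:periodic} and the definition of a reduced string, the parent is a shorter proper $2$-cover.
So this defines a forest on $\mathcal P$.

\emph{Listing the roots.}
We list the candidates of length at most $m$ and keep the reduced ones.
A border--substring candidate $(X,Y)$ is kept only if $Y$ is the leftmost occurrence of its string that contains $f(X)$.
It yields the root $(X,Y)$, and also $(Y,X)$ if $Y$ is not a border.
A prefix--suffix candidate yields both orders.
By the proof of Lemma~\ref{lem:candidates}, every root is produced exactly once.
By properties~2 and~3 of that lemma, the time is $O(n/\log_\sigma n+|\mathcal P|)$.

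\emph{Listing the children.}
A pair $(X,Y)\in\mathcal P$ has at most two children.
One is $(X,Y^+)$, which is possible when $Y$ is periodic.
The other is $(X^+,Y)$, which is possible when $X$ is periodic and $Y$ is reduced.
In each case the extended string is neither a $1$-cover nor reduced, because the original string is not a $1$-cover.
So the new pair is a child exactly when it is a $2$-cover of length at most $m$.

If $(X,Y^+)$ is a $2$-cover, then $Y^+$ covers $f(X)$.
Item~3 of Lemma~\ref{lem:local} therefore either rules this pair out or gives an occurrence of $Y^+$, which we pass to the oracle.
The other child is treated in the same way.
Thus a depth-first traversal of the forest takes $O(1)$ time per element, and the first statement follows.

\emph{Explicit listing of the other $2$-covers.}
Let $p_i$ be the length of the longest prefix of $S[i..n]$ that also occurs at a position smaller than $i$.
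All values $p_i$ can be computed in $O(n)$ time~\cite{CI08}.
The leftmost occurrences of the distinct substrings are exactly the fragments $S[i..i+k-1]$ with $p_i<k\le n-i+1$.
We bucket sort the positions with $p_i\le n-i$ by $p_i$.

For each $1$-cover $C$, we scan this list while $p_i<m-|C|$ and pair $C$ with the corresponding fragments of length at most $m-|C|$.
Every scanned position gives at least one pair.
A pair of two distinct $1$-covers is generated twice, and we keep the copy in which $C$ is the shorter string.
The total time is $O(n+\Output)$.
\end{proof}

\appendix

\section{Proofs of the Auxiliary Lemmas}\label{app:proofs}

We use the theorem of Fine and Wilf~\cite{FW65} in the following form: a string of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.

\begin{proof}[Proof of Lemma~\ref{lem:periodic}]
The string $Z[1..\rho]$ is not a power of a shorter string, so its $\rho$ rotations are distinct.
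This gives the statement about distances.
If a substring of length at least $2\rho$ had a period smaller than $\rho$, it would contain two equal length-$\rho$ strings at a distance smaller than $\rho$.
This proves item~1.

For item~2, suppose that $Za$ has a period $p\le(|Z|+1)/2$.
Then $p+\rho\le|Z|$, so $\rho$ divides $p$ by the theorem of Fine and Wilf.
Hence $a=Z[|Z|+1-p]=Z[|Z|+1-\rho]$, and $Za$ has period $\rho$.
Prepending a letter is symmetric.

The string $Z^+$ has least period $\rho$ and length at least $3\rho$.
It is the union of two occurrences of $Z$, which gives item~3.
Finally, deleting the last $\per(Y)$ letters of a highly periodic $Y$ leaves a $\per(Y)$-periodic string, by item~1.
This string is the only possible $Y^-$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:borders}]
The string $B_j$ is a prefix and a suffix of $B_{j+1}$ and has more than half its length, which proves the first claim.

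The lengths form an arithmetic progression (Lemma~\ref{lem:internal}), say with difference $\Delta$.
Let $k\ge3$.
Then $2\Delta<|B_1|$, and $\Delta$ is a period of $B_k$.
Let $\rho=\per(B_k)\le\Delta$.
Deleting the last $\rho$ letters of $B_k$ leaves a border of $S$, so $\rho\ge\Delta$.
Thus $\rho=\Delta$, and every $B_j$ is $\rho$-periodic by Lemma~\ref{lem:periodic}.
It follows that $B_{j+1}=B_j^+$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Write coordinates with $O(1)$ digits in base $b=\Theta(n^{\eta/(d+1)})$.
A \emph{canonical interval} consists of all numbers with a given prefix of digits.
Every interval is a union of $O(b)$ canonical intervals, so every box is a union of $O(b^d)$ products of canonical intervals.
Such a product has a name of length $O(1)$ over $b+1$ symbols, namely the digits and a separator.

We insert these names into a trie whose nodes are arrays, in $O(b)$ time per name, and we keep the largest weight for each name.
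The total time is $O((N+1)b^{d+1})$.
A point lies in $O(1)$ products of canonical intervals, and a query looks up all of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The occurrences of $Z$ that meet an interval of length $O(|Z|)$ are given by $O(1)$ queries of Lemma~\ref{lem:internal}.
The occurrences returned by one query overlap pairwise, so their union is an interval.
Items~1 and~2 follow.

For item~3, let $\rho=\per(Z)$.
Split the possible starting positions of an occurrence of $Z^+$ containing $f$ into $O(1)$ intervals of length at most $|Z|/2$.
In each interval, find the leftmost starting position $p$ of $Z$, if any, and test whether $Z$ also occurs at $p+\rho$, that is, whether $Z^+$ occurs at $p$.
Suppose that $Z^+$ occurs at a position $p'$ of the same interval.
Then $p\le p'$, and this occurrence overlaps the occurrence of $Z$ at $p$ by at least $|Z|/2\ge\rho$.
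Their union has period $\rho$, so the test at $p$ succeeds.
\end{proof}

\section{Border Data Structure}\label{app:borders}

This appendix proves Lemma~\ref{lem:borderds}.
Take $\gamma=1/20$ and the cells of length $\tau$ from Section~\ref{sec:short}.
Join every $\lceil\sqrt{\log n}\,\rceil$ consecutive cells into a \emph{chunk}, of length $\mu=\tau\lceil\sqrt{\log n}\,\rceil$; the last chunk may be shorter.
We have
\begin{equation}\label{eq:mu}
\log\mu=O(\log\log n)\qquad\text{and}\qquad (n/\mu)\log^2\mu=O(n/\tau).
\end{equation}
A scale $K$ is \emph{high} if $K\ge\mu$ and \emph{low} otherwise.
There are $O(\log\mu)$ low scales.
We label the cells by Lemma~\ref{lem:labels} with $\cT=\{S[1..2\mu]\}$, and we keep a representative of each label that appears.
All borders of low scale belong to $\cD$.

We use the following device twice.
Suppose that each cell has a \emph{profile} of $O(\log^2\mu)$ bits.
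The profiles in a chunk are concatenated, in $O(1)$ time per cell, into a \emph{signature} of $o(\log n)$ bits.
There are $n^{o(1)}$ possible signatures.
So any function of a signature and $O(\log\mu)$ further bits that is computable in $\Ot(1)$ time can be tabulated in $n^{o(1)}$ time.

\subsection{Testing an Interval}

For $I\subseteq[n]$, let $\topb_K(I)$ be the largest length of a border of scale $K$ that covers all of $I$, or $0$ if there is none.
By Lemma~\ref{lem:borders}, a border $Z$ of scale $K$ covers $I$ if and only if $|Z|\le\topb_K(I)$.
In particular, the value of $\topb_K$ on a union is the minimum of its values on the parts.

\paragraph{High scales.}
Split $[n]$ into windows of length $K$.
For each window, compute $\topb_K$ by binary search over the borders of scale $K$, using Lemma~\ref{lem:local}.
Store the values in the structure of Lemma~\ref{lem:rmq}.
The time for all high scales is $\sum_K O((n/K)\log K)=O((n/\mu)\log\mu)$.
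A query interval consists of a range of whole windows and at most two parts of windows.
The parts are tested by Lemma~\ref{lem:local}.

\paragraph{Low scales.}
The profile of a cell lists its values $\topb_K$ for all low $K$.
It depends only on the label, so we compute it for the representatives and copy it to the other cells.
From the signature of a chunk, a table gives $\topb_K$ for any range of its cells.
For each low $K$, we store the values of the whole chunks in the structure of Lemma~\ref{lem:rmq}, in $O((n/\mu)\log\mu)$ total time.
Another table, of size $\Ot(n^{5\gamma})$, gives $\topb_K$ for any part of a cell from its label.

A query interval splits into at most two parts of cells, at most two ranges of cells inside a chunk, and one range of whole chunks.
Each is handled in $O(1)$ time.
By~\eqref{eq:mu}, the preprocessing takes $O(n/\tau)$ time.

\subsection{Listing Covered Intervals}

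\paragraph{Long intervals.}
A \emph{stretch} of $Z$ is a maximal interval covered by $Z$.
For each $Z\in\cB$, we compute the sorted list of its stretches of length at least $\mu$.

If $Z$ has high scale, these are all its stretches.
Lemma~\ref{lem:local} gives them in $O(n/|Z|)$ time, and these times sum to $O(n/\mu)$.
If $Z$ has low scale, we find the longest covered prefix and the longest covered suffix of every chunk by binary search with the interval test.
A stretch of length at least $\mu$ contains the first index of a chunk, so it is obtained by joining these parts.
Over all such $Z$, the time is $O((n/\mu)\log^2\mu)$.
We store the lengths of the stretches in the structure of Lemma~\ref{lem:rmq}.

Suppose that $Z$ has high scale or that $\theta\ge\mu$.
The answer is then the union of the sets $I\cap[s..e-\theta+1]$ over the stored stretches $[s..e]$.
We find the first and the last stretch meeting $I$ by binary search and treat them directly.
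A stretch between them contributes exactly when its length is at least $\theta$.
These stretches are listed by range maximum queries.

\paragraph{Short intervals.}
It remains to treat $Z$ of low scale and $\theta<\mu$.
Let
\[
d_Z(j)=\min\{\mu,\ \nxt_Z(j-1)-j\}.
\]
We must list the indices $j\in I$ with $d_Z(j)\ge\theta$.
We have $d_Z(j)=0$ if $Z$ misses $j$, and $d_Z(j)=\min\{\mu,1+d_Z(j+1)\}$ otherwise.

The \emph{state} of a cell ending at $b$ is the list of the values $d_Z(b+1)$ for all $Z\in\cB$ of low scale.
It has $O(\log^2\mu)$ bits.
By the recurrence, the label and the state of a cell determine all values $d_Z$ in the cell, and hence the state of the preceding cell.
There are $n^{5\gamma+o(1)}$ pairs of a label and a state.
For each pair we tabulate
\begin{itemize}
\item the state of the preceding cell;
\item a profile that lists the maximum of $d_Z$ in the cell for every $Z$;
\item for every $Z$ and $\theta$, the list of offsets at which $d_Z\ge\theta$.
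\end{itemize}
One pass from right to left then computes the states and profiles of all cells.
From the signature of a chunk, tables give the maximum of each $d_Z$ in the chunk and, for each $\theta$, the list of cells in which $d_Z$ reaches $\theta$.
For each $Z$, we store the maxima of the chunks in the structure of Lemma~\ref{lem:rmq}.
All this takes $O(n/\tau)$ time.

A query uses the interval test on every index of $I$ in the first and the last chunk meeting $I$, which takes $O(\mu)=\Ot(1)$ time.
Between them, it lists the chunks whose maximum reaches $\theta$, then the qualifying cells of each chunk, and then the qualifying offsets of each cell.
Every listed chunk or cell immediately yields an output.
This completes the proof of Lemma~\ref{lem:borderds}.

\section{Listing Free Points}\label{app:free}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Clip all rectangles to the grid.
Let $U=|I_x|$ and $t=\lceil U^{1/3}\rceil$, and cut $I_x$ into $\lceil U/t\rceil$ intervals of length at most $t$.
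Such an interval is a \emph{narrow strip} if it contains an endpoint of the $x$-range of some rectangle.
The corresponding trapezoid is then \emph{partial} in this strip.
Each trapezoid is partial in at most two strips, so there are at most $2N$ narrow strips.
Merge consecutive remaining intervals into maximal \emph{wide strips}.
A trapezoid whose $x$-range meets a strip, and which is not partial there, is \emph{spanning}; its $x$-range contains the whole strip.

We process each strip $[x_1..x_2]$ separately.
Cut $I_y$ at the ends of the $y$-ranges of the spanning trapezoids, which gives $O(N)$ \emph{segments}.
For each segment, let $c_0$ and $c_1$ be the largest thresholds of spanning trapezoids of kinds~0 and~1 whose $y$-range contains the segment, with $-\infty$ if there is none.
A sweep with two heaps computes these values in $\Ot(N)$ time.
A point of the strip with $y$ in the segment avoids all spanning trapezoids if and only if
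\begin{equation}\label{eq:span}
x+y>c_0\quad\text{and}\quad x+g(y)>c_1 .
\end{equation}
This is tested in $O(1)$ time, and it remains true when $x$ or $y$ increases.

\emph{Wide strips.}
Here no trapezoid is partial.
For a given $y$ in a segment, the points to be listed are those with
\[
\max\{x_1,\ c_0-y+1,\ c_1-g(y)+1\}\le x\le\min\{x_2,\ M-y\}.
\]
This range is nonempty exactly when
\[
y\le M-x_1,\qquad y>c_0-x_2,\qquad g(y)>c_1-x_2,\qquad c_0<M,\qquad g(y)-y>c_1-M .
\]
The first four inequalities define a subinterval of the segment, which we find by binary search.
By assumption, we can list the values $y$ in it that satisfy the fifth inequality with overhead $\Ot(1)$.
For each of them, we start at $x=\min\{x_2,M-y\}$ and output points with decreasing $x$ while $x\ge x_1$ and~\eqref{eq:span} holds.
Every such $y$ gives at least one point, so the overhead of the strip is $\Ot(N)$.

\emph{Narrow strips.}
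Say that $x$ is \emph{blocked} at $y$ if $(x,y)$ lies in a partial trapezoid or $x+y>M$.
For a fixed $x$, each partial trapezoid blocks an interval of values $y$, because $g$ is nondecreasing.
We find this interval by binary search.
The bound $M$ blocks one more interval.
If the strip has $k\ge1$ partial trapezoids, there are $O(kt)$ such intervals, and we cut the segments further at their ends.

We sweep over the segments and keep, for each $x$, the number of intervals that currently block it.
Whenever a counter changes, we rebuild in $O(t)$ time the decreasing list of unblocked values $x$.
Within one segment this list is fixed.

In a segment we take the values $y$ in decreasing order.
For each $y$, we walk along the list and output $(x,y)$ while~\eqref{eq:span} holds.
As soon as some $y$ gives no output, we leave the segment.
By the monotonicity of~\eqref{eq:span}, no point is lost.
A segment thus costs $O(1)$ time plus $O(1)$ per output, and the overhead of the strip is $\Ot(N+kt^2)$.

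\emph{Complexity.}
There are at most $\lceil U/t\rceil$ strips, and the values $k$ sum to at most $2N$.
The total overhead is therefore $\Ot(N\lceil U/t\rceil+Nt^2)=\Ot(NU^{2/3})$.
\end{proof}

\end{document}
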